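\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hilbert Schemes of Skew Lines on Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14J30, 14J70}
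\keywords{Hilbert scheme, cubic threefold, skew lines, Fitting ideal, triple line}

\begin{document}

\begin{abstract}
Unions of $k$ disjoint lines on a smooth cubic hypersurface $X$ determine a component $H_k(X)$ of its Hilbert scheme. For a threefold with Fano surface $F$, it is known that $H_2(X)\cong F^{[2]}$. For every $k$ we find the largest open subset of $F^{[k]}$ on which the natural map to $H_k(X)$ is defined, and show that the map is an open immersion there. We prove that $H_3(X)$ is an explicit blow-up of $F^{[3]}$, and that the natural map $H_k(X)\dashrightarrow F^{[k]}$ is not a morphism for $k\ge4$. We also decide whether $H_k(X)$ is smooth for every $k$ and every smooth cubic of dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\BP^{n+1}$ be a smooth complex cubic hypersurface of dimension $n\ge3$, and let $F$ be its Fano variety of lines. Let $H_k(X)$ be the closure, with its reduced structure, of the locus of unions of $k$ disjoint lines in $\Hilb(X)$. It is an irreducible component, and there is a birational map
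$$\delta_k:F^{[k]}\dashrightarrow H_k(X),\qquad \{L_1,\dots,L_k\}\mapsto L_1\cup\dots\cup L_k,$$
from the main component of the Hilbert scheme of $k$ points on $F$.

Building on work of Chen, Coskun and Nollet on projective space \cite{CCN}, Zhang proved that $\delta_2$ is an isomorphism when $n=3$, so that $H_2(X)$ is smooth \cite[Thm.~4.1]{Z1}. He studied $H_2(X)$ for $n\ge4$ in \cite{Z2}. We know of no corresponding result for $k\ge3$.

\begin{question}
How far is $\delta_k$ from being an isomorphism, and when is $H_k(X)$ smooth?
\end{question}

\subsection{Skew Lines on Cubic Threefolds}
Let $n=3$. The answer involves two disjoint subschemes of the sixfold $F^{[3]}$. The first is the threefold $T_3$ of triples of lines through a common point (Section \ref{sec:conc}). The second is the curve $\Gamma\subseteq F$ of lines of the second type, embedded in $F^{[3]}$ by $L\mapsto V(\fm_L^2)$. Define the open set
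$$U_k=\{Z\in F^{[k]}\mid \text{no length three subscheme of $Z$ belongs to }T_3\sqcup\Gamma\}.$$

\begin{theorem}\label{thm:A}
Let $X$ be any smooth cubic threefold.
\begin{enumerate}
\item For every $k$, the domain of definition of $\delta_k$ is $U_k$, and $\delta_k:U_k\to H_k(X)$ is an open immersion.
\item The map $\delta_3$ induces an isomorphism $\Bl_{T_3\sqcup\Gamma}F^{[3]}\cong H_3(X)$. This variety is a normal local complete intersection.
\item For $k\ge4$, the inverse of $\delta_k$ is not a morphism.
\end{enumerate}
\end{theorem}

Since $U_2=F^{[2]}$, Zhang's theorem is the case $k=2$ of (1).

\subsection{Smoothness in All Dimensions}
If $L$ is a line of the second type, the tangent hyperplanes of $X$ along $L$ meet in a linear space $\Lambda_L\cong\BP^{n-1}$. We write $f$ for the equation of $X$ and for its trilinear form.

\begin{definition}
A line $L$ of the second type is a \emph{higher triple line} \cite{Z2} if there is $e\in\Lambda_L\setminus L$ with $f(\xi,e,u)=0$ for all $\xi\in L$ and $u\in\Lambda_L$. For $n=3$ this says $X\cap\Lambda_L=3L$, and $L$ is called a \emph{triple line}.

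A \emph{dependent pair} (resp. \emph{triple}) consists of two (resp. three) distinct lines $L_i$ of the second type through a point $o$, such that the hyperplanes $\Lambda_{L_i}$ of the tangent space at $o$ are linearly dependent.
\end{definition}

\begin{theorem}\label{thm:B}
Let $X$ be a smooth cubic hypersurface of dimension $n\ge3$, and let $k\ge2$. Then $H_k(X)$ is smooth if and only if one of the following holds:
\begin{enumerate}
\item $k=2$ and $n=3$;
\item $k=2$, $n\ge4$, and $X$ has no higher triple line and no dependent pair;
\item $k=3$, $n=3$, and $X$ has no triple line and no dependent triple.
\end{enumerate}
The conditions in (2) and (3) hold for general $X$.
\end{theorem}

Thus for a general cubic threefold, $H_k(X)$ is smooth exactly when $k\le3$. Case (1) is \cite{Z1}. In case (2), the role of higher triple lines and the statement for general $X$ are due to \cite{Z2}. The criterion stated there omits dependent pairs. We show that they are needed: $H_2(X)$ is singular for every smooth cubic fourfold containing a plane, although a general such fourfold has no higher triple line.

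For $k\ge4$ we do not give a global description of $H_k(X)$, and we do not know whether it is normal.

\subsection*{Outline}
Section \ref{sec:prelim} studies concurrent lines. Section \ref{sec:three} proves Theorem \ref{thm:A}. Section \ref{sec:sing} constructs singular points of $H_k(X)$. Section \ref{sec:other} completes the proof of Theorem \ref{thm:B} and compares it with \cite{Z2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lines on Cubic Hypersurfaces}
We use the following facts from \cite[\S\S6--10]{CG} and \cite[Ch.~2, 5]{Huy}. The variety $F$ is smooth and irreducible of dimension $2n-4$. Let $P\subseteq F\times X$ be the universal line, with projections $p$ and $q$. For $o\in X$ put $F_o=q^{-1}(o)$. It is a subscheme both of $F$ and of $\BP(T_oX)=\BP^{n-1}$.

A line $L$ is of the \emph{first type} if $N_{L|X}\cong\cO^2\oplus\cO(1)^{n-3}$, and then $q$ is smooth along $p^{-1}(L)$. Otherwise $N_{L|X}\cong\cO(-1)\oplus\cO(1)^{n-2}$ and $L$ is of the \emph{second type}. This happens exactly when the Gauss map sends $L$ two-to-one onto a line, and then $T_LF=H^0(N_{L|\Lambda_L})$. The lines of the second type form a set of dimension $n-2$.

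Suppose $n=3$. Then $X$ contains no plane, and $F_o$ has length six except at finitely many \emph{Eckardt points}, where it is a smooth plane cubic. The curve $\Gamma\in|2K_F|$ is reduced, and its singular points are exactly the triple lines \cite[Thm.~1.1]{BB}. The ramification divisor of $q$ has support $p^{-1}(\Gamma)$ and class $p^*(2K_F)$, so it equals $p^*\Gamma$.

\subsection{Concurrent Lines}\label{sec:conc}
Let $r=2$, or $r=n=3$. Let $T_r=\Hilb^r(P/X)$ be the scheme of pairs $(o,Z)$ with $Z\subseteq F_o$ of length $r$. For fixed $Z\in F^{[r]}$, the condition $Z\subseteq F_o$ is linear in $o$, and it cannot hold along a whole line. So the nonempty fibers of $T_r\to F^{[r]}$ are reduced points, and this map is a closed immersion.

\begin{proposition}\label{prop:T}
The scheme $T_r$ is a reduced local complete intersection of pure dimension $n+r(n-3)$, and it is smooth for general $X$. Moreover:
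\begin{enumerate}
\item $T_2$ is smooth if and only if $X$ has no higher triple line and no dependent pair.
\item For $n=3$, the scheme $T_3$ is singular if $X$ has a dependent triple. It is smooth if $X$ has no dependent triple and no triple line.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose coordinates $(x_0,v,x_{n+1})$, with $v\in\C^n$ and $o=(1,0,0)$, so that
$$f\equiv x_0^2x_{n+1}+x_0Q(v)+C(v)+x_{n+1}Q_1(v)\pmod{x_{n+1}^2}.$$
Then $F_o=V(Q,C)$. On the line $L$ given by $v\in F_o$, the gradient of $f$ at $(\lambda,\mu v,0)$ is
\begin{equation}\label{eq:grad}
\big(0,\ \mu(\lambda\,dQ+\mu\,dC),\ \lambda^2+\mu^2Q_1\big),
\end{equation}
evaluated at $v$. It never vanishes, so $dQ(v)$ and $dC(v)$ are not both zero. They are dependent exactly when $L$ is of the second type, and then their common kernel corresponds to $\Lambda_L$. In particular every $Z\in T_r$ is curvilinear.

\emph{A transversality criterion.} The scheme $T_r$ is cut out by $2r$ equations in $\Hilb^r(\BP T_X/X)$, which is smooth of dimension $n+r(n-1)$. Move $o$ to first order in a direction $u\in\C^n$. The tangent vectors at the new point are $(v,-\epsilon\,\partial_uQ(v))$, and the equations of the lines through it become $Q+\epsilon\,\partial_uC$ and $C-\epsilon\,Q_1\partial_uQ$. So the differential of the $2r$ equations is
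$$\Hom(I_Z,\cO_Z)\oplus\C^n\to\cO_Z^2,\qquad(\psi,u)\mapsto\big(\psi(Q)+\partial_uC,\ \psi(C)-Q_1\partial_uQ\big).$$
The cokernel of the first summand is cyclic. Write it as $\cO_Y$ with $Y\subseteq Z$, the quotient map being given by a unimodular pair $(\lambda,\mu)$ in $\cO_Y$. Each $\partial_u$ defines an element of $\Hom(I_Z,\cO_Z)$. Hence on $Y$ we have
$$(\partial_uQ,\partial_uC)=\tau(u)(\mu,-\lambda)$$
for a linear map $\tau:\C^n\to\cO_Y$. The image of $u$ in $\cO_Y$ is $-(\lambda^2+\mu^2Q_1)\tau(u)$, and the first factor is a unit by \eqref{eq:grad}. Thus \emph{the equations are transverse at $(o,Z)$ if and only if $\tau$ is surjective.}

The points $L$ of $Y$ are lines of the second type, and the kernel of $\tau$ at $L$ corresponds to $\Lambda_L$. If $Z$ is reduced, $Y$ consists of all its lines of the second type. If $\Lambda_L=\Lambda_{L'}$ for two lines meeting at a point, the plane $\langle L,L'\rangle$ is tangent to $X$ along both, so it lies in $X$. This is impossible for $n=3$. Consequently, when $Y$ is reduced, transversality fails exactly if $Z$ is a dependent pair ($r=2$) or a dependent triple ($r=3$).

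\emph{Dimension and reducedness.} For $r=2$, the locus where $Y=Z$ has dimension at most $2n-4<3n-6$. So the equations are transverse at the general point of each component. For $r=3$, each component has dimension at least three. It therefore either dominates $X$, or is $\Sym^3F_o$ for an Eckardt point $o$. At a general point, $Y$ is empty in the first case. In the second, $\tau$ is surjective because three general tangent lines of a smooth plane cubic are not concurrent. Hence $T_r$ is a reduced local complete intersection of the stated dimension, singular exactly where transversality fails.

\emph{Nonreduced $Y$, $r=2$.} Let $Y=Z$ be supported at $v$ with tangent direction $e$, and suppose $\tau$ is not surjective. Then $\partial_uQ$ and $\partial_uC$ vanish on $Z$ for all $u\in\Lambda_L$. So $Q(e,u)=C(v,e,u)=0$ for these $u$, and $L$ is a higher triple line.

Conversely, let $L$ be a higher triple line, and take for $o$ a ramification point of the Gauss map on $L$. Then $dQ(v)=0$ by \eqref{eq:grad}. Take $v,e$ as the first two basis vectors, with $\Lambda_L$ given by $v_n=0$, and put $v_1=1$. Let $I_Z=(v_2^2,v_3,\dots,v_n)$. After scaling $v_n$, there are constants $c_i$ such that, modulo $I_Z^2$,
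$$C\equiv(1+c_1v_2)v_n+c_2v_2^3,\qquad Q\equiv c_3v_2v_n\equiv c_3v_2C.$$
So $Y=Z$ and $\tau$ has rank one. This proves (1).

\emph{Nonreduced $Y$, $r=3$.} Assume $X$ has no triple line. Then $C$ meets each line contained in $V(Q)$ with multiplicity at most two at every point. In particular $Q\ne0$, since a smooth plane cubic has flexes. If $Q$ is smooth, the $\partial_uQ$ are all the linear forms. They surject onto $\cO_Y$ because $Y$ has length at most three and lies on the conic.

Suppose instead that $Q=ll'$. If $Z$ and $F_o$ have lengths $m$ and $\nu$ at a point, then $Y$ has length $\min(m,\nu-m)$ there. This is seen by working on whichever of the two curves is smooth at that point. So $\nu\ge4$ at a nonreduced point $v$ of $Y$. Both $l$ and $l'$ are then tangent to $C$ at $v$, where $C$ is smooth. Hence $l=l'$ and $Y\subseteq l\cap C$. Write $C|_l=s^2t$. If $\partial_uC$ vanishes on $l\cap C$, then $u\in l$ and $\partial_u(s^2t)=0$, so $u=0$. Therefore $\C^3\to\cO_{l\cap C}$ is bijective and $\tau$ is surjective. This proves (2).

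\emph{General $X$.} A point $o$, a hyperplane $H\ni o$, and $Z\in\Hilb^r(\BP T_oH)$ vary in a smooth variety. Require that $f|_H$ be singular at $o$ and that $Q$ and $C$ vanish on $Z$. These are linear conditions of constant rank on $f$. So the family of all $T_r$ has smooth total space, and generic smoothness applies.
\end{proof}

\subsection{Blow-ups}
\begin{lemma}\label{lem:bl}
Let $T$ be a reduced local complete intersection of codimension $c\ge2$ in a smooth variety. The blow-up along $T$ is a normal local complete intersection. It is smooth if and only if $T$ is smooth.
\end{lemma}
\begin{proof}
After a linear change of the local equations $g_1,\dots,g_c$ of $T$, a given exceptional point is the point $t=0$ of the chart $g_i=t_ig_1$, $2\le i\le c$. It is smooth exactly when $dg_2,\dots,dg_c$ are independent. At a singular point of $T$ we can arrange $dg_2=0$. The singular locus lies over $\operatorname{Sing}T$, so it has codimension at least two, and Serre's criterion gives normality.
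\end{proof}

\section{Hilbert Scheme of Skew Lines on Cubic Threefolds}\label{sec:three}

In this section $n=3$, and we prove Theorem \ref{thm:A}.

\subsection{Strategy of the Proof}
Put $\widetilde B=\Bl_{T_3\sqcup\Gamma}F^{[3]}$. It is a normal local complete intersection by Proposition \ref{prop:T} and Lemma \ref{lem:bl}.

\smallskip
\noindent\textbf{Step 1.} Construct morphisms $U_k\to H_k(X)$ and $\widetilde B\to H_3(X)$.

\noindent\textbf{Step 2.} Recover a point of the source, to first order, from its image.

\noindent\textbf{Step 3.} Show that $\delta_k$ extends no further, and that $\delta_k^{-1}$ is not a morphism for $k\ge4$.

\smallskip
The division into Steps 1 and 2 follows \cite{CCN,Ram,Z1}. The Fitting ideal in Step 1 generalizes the product of two ideals used in \cite{Ram}. Its use to define the image of a finite map is standard \cite{MP}.

\subsection{Families of Lines}
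For a family $Z\subseteq F\times S$ of length $k$ subschemes, let $G_Z$ be the pushforward to $X\times S$ of the structure sheaf of $P_Z=P\times_FZ$. It is an $S$-flat sheaf of algebras. Its fibers are pure, with Hilbert polynomial $m\mapsto k(m+1)$.

For $Z\in F^{[k]}$, the map $\cO_X\to G_Z$ is surjective at $o$ exactly when $Z\cap F_o$ has length at most one. We say that $Z$ is \emph{ramified at $o$} if $Z\cap F_o$ is nonreduced. We call $Z$ \emph{admissible} if it is curvilinear at each line of the second type. In that case $\cO_X\to G_Z$ is surjective off a finite set. The set $U_k$ consists of the admissible $Z$ that meet every $F_o$ in length at most two.

\begin{lemma}\label{lem:alg}
If $Z,Z'$ are $S$-points of $F^{[k]}$ and there is a homomorphism of $\cO_{X\times S}$-algebras $G_Z\to G_{Z'}$, then $Z=Z'$.
\end{lemma}
\begin{proof}
The resulting morphism $P_{Z'}\to P_Z$ induces $j:Z'\to Z$, by pushing structure sheaves forward to $S$. The family of lines $P_{Z'}$ is contained in $j^*P_Z$, hence equal to it. So $j$ commutes with the maps to $F$, and $Z'\subseteq Z$. Both are flat of degree $k$.
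\end{proof}

Let $B_k\subseteq F^{[k]}\times H_k(X)$ be the closure of the graph of $\delta_k$. It carries the sheaf $G$ and a flat family of curves $\cW$. They agree over the generic point, so flatness gives an inclusion $\cO_\cW\subseteq G$. The same holds over any arc in $B_k$ whose generic point consists of skew lines.

By \emph{linear coordinates} at $o\in X$ we mean local coordinates $x,y,z$ obtained from a linear projection $X\dashrightarrow\BP^3$ that is \'etale at $o$. The lines near a given line through $o$ not lying in $z=0$ have equations
$$x=a+bz,\qquad y=c+dz,$$
where $a,b,c,d$ are local functions on $F$. Here $F_o=V(a,c)$, and $(b,d)$ embeds $F_o$ in the plane. We compute in completed local rings. If $R$ is that of the base, then $G=A[[z]]$ for a finite free $R$-algebra $A$. If $L=\{x=y=0\}$ is of the second type and $\Lambda_L=\{y=0\}$, then
\begin{equation}\label{eq:ab}
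a,b\text{ are local coordinates on $F$ at $L$, and }c,d\in\fm_L^2.
\end{equation}

\subsection{Proof for Step 1}

\begin{proposition}\label{prop:fitt}
The zeroth Fitting ideal of $G$ defines a flat family over $U_k$, so $\delta_k$ is regular on $U_k$. If $Z\in U_k$ is ramified at $o$, the ideal of $\delta_k(Z)$ is not contained in $\fm_o^3$.
\end{proposition}
\begin{proof}
Work at $(o,Z)$, and let $\cW$ be the Fitting scheme. If $Z\cap F_o$ has length at most one, then $\cO_\cW=G$ is flat.

Suppose $Z\cap F_o$ consists of two points. Then $G=\cO/I_1\oplus\cO/I_2$ and the Fitting ideal is $I_1I_2$. Each $I_i$ has a free resolution of length one that stays exact on the closed fiber. The tensor product of these resolutions, followed by the map to $\cO$, is a free complex of length three with cokernel $\cO/I_1I_2$. On the closed fiber it is acyclic away from $o$, since there one of the two ideals is trivial. By the acyclicity lemma \cite{PS} it is acyclic on that fiber. So its cokernel is flat.

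Suppose $Z\cap F_o$ is a double point. Write $A=R[[w]]/(h)$. After a general linear change of $x,y$, on the closed fiber $V(a)$ has length two and $b'(0)\neq0$. Lift $x=a+bz$ to an element of $R[[w,z]]$ of order two in $w$ modulo $(\fm_R,z)$. Then $R[[w,z]]$ is free over $S=R[[x,z]]$, with a basis $1,\omega$ such that $\omega^2=u\in S$. Write $h=h_0+h_1\omega$. Subtracting an element of $S$ from $y$, we may assume that $y$ acts as $\rho\omega$ with $\rho\in S$. Thus $G$ is presented by
$$\begin{pmatrix}h_0&uh_1&y&-u\rho\\ h_1&h_0&-\rho&y\end{pmatrix},$$
and the Fitting ideal is
$$(y^2-u\rho^2,\ \ \rho h_0+h_1y,\ \ u\rho h_1+h_0y,\ \ h_0^2-uh_1^2).$$
Since $b'(0)\ne0$, the module $G/S\cdot1=S/(h_0,h_1)$ has finite length on the closed fiber. So $h_0,h_1$ is a regular sequence there, and the generators above give an exact sequence
$$0\to S/(h_0^2-uh_1^2)\to\cO_\cW\to S/(h_0,h_1)\to0.$$
Both ends are flat over $R$, hence so is the middle. The first generator gives the last assertion.
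\end{proof}

\begin{proposition}\label{prop:conc}
The map $\widetilde B\dashrightarrow H_3(X)$ is regular over $T_3$. It embeds the fiber $\BP^2$ over each $(o,Z)\in T_3$, and the ideals so obtained are not contained in $\fm_o^3$.
\end{proposition}
\begin{proof}
Let $R$ be the completed local ring of $F^{[3]}$ at $Z$. In general linear coordinates, $w=b$ generates $A$. By an affine change of $x,y,z$ with coefficients in $R$, we can arrange
$$w^3=sw+r,\qquad x=zw+\alpha w^2,\qquad y=\beta w+(\gamma+\kappa z)w^2,$$
where $r,s,\kappa\in R$ and $\alpha,\beta,\gamma\in\fm_R$. At a common point of the lines, $x$ and $y$ must be scalars. So $(\alpha,\beta,\gamma)$ is the ideal of $T_3$.

Put $\Delta=z(\gamma+\kappa z)-\alpha\beta$. Direct expansion gives
\begin{gather*}
\Delta w=(\gamma+\kappa z)x-\alpha y,\qquad \Delta w^2=zy-\beta x,\\
\alpha y^2-\gamma xy-\beta\kappa x^2=\Delta\big((\kappa\alpha s-\beta)w^2+(\kappa\alpha r-\gamma s)w-\gamma r\big).
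\end{gather*}
Substituting the first two identities into the third gives $\Phi\in R[x,y,z]$ that annihilates $G$. Modulo $(\alpha,\beta,\gamma)^2$,
$$\Phi\equiv\alpha(y^2-\kappa syz-\kappa^2rxz)+\beta(yz-\kappa x^2)-\gamma(xy-\kappa sxz-\kappa rz^2).$$
Let $J\subseteq\C[x,y,z]$ be the homogeneous ideal of $Z\subseteq\BP(T_oX)$. On the closed fiber, the three quadrics in this formula are a basis of $J_2$. On $\widetilde B$ we can divide $\Phi$ by an equation of the exceptional divisor. The resulting reduction $\bar\Phi$ identifies the fiber over $Z$ with $\BP(J_2)$. The ideal of every flat limit at a point of this fiber contains the corresponding $\bar\Phi$.

That ideal also contains the maximal minors of the $3\times6$ matrix $(x-zw\mid y-\kappa zw^2)$ presenting $G_Z$. For $\kappa=0$ these span the seven-dimensional space
$$\langle\det(x-zw)\rangle+y\langle x^2,xz,z^2\rangle+y^2\langle x,z\rangle+\langle y^3\rangle.$$
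All nonzero values of $\kappa$ are equivalent under scaling $y$. By semicontinuity the span has dimension at least seven for all $\kappa$, so it is $J_3$. Since $Z$ has length three, $J_3$ generates $J_{\ge3}$.

The quotient by $J_{\ge3}+(\bar\Phi)$ has Hilbert function $1,3,5,3,3,\dots$, while $(A/\fm_RA)[z]$ has Hilbert function $3,3,3,\dots$. The differences sum to zero, and $P_Z$ embeds in $X$ away from $o$. Hence the scheme defined by $J_{\ge3}+(\bar\Phi)$ at $o$, and by $P_Z$ elsewhere, has the Hilbert polynomial of $G_Z$. It contains every flat limit at the given point, so it is the only one. As $\widetilde B$ is normal, Zariski's main theorem gives regularity. The description of the ideals gives the other assertions.
\end{proof}

\begin{proposition}\label{prop:gamma}
The map $\widetilde B\dashrightarrow H_3(X)$ is regular over $\Gamma$. It embeds the fiber $\BP^4$ over each $L\in\Gamma$, and its differential is injective at every point of this fiber.
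\end{proposition}
\begin{proof}
Fix $o\in L$ and coordinates as in \eqref{eq:ab}. Let $R$ be the completed local ring of $F^{[3]}$ at $V(\fm_L^2)$. Let $\xi,\eta\in A[[z]]$ be the traceless parts of $a+bz$ and $b$. Then $1,\xi,\eta$ is a basis over $R[[z]]$. By Miranda's description of rank three algebras \cite[\S2]{Mir}, the traces $\tr a,\tr b$ and the four coefficients of a cubic polynomial $\varphi(z)$ are coordinates on $R$. Writing $\fa$ for the ideal of these four coefficients, we have
\begin{equation}\label{eq:mir}
\xi^2\equiv-\tfrac13\varphi'\xi+\varphi\eta,\qquad
\xi\eta\equiv-\tfrac16\varphi''\xi+\tfrac13\varphi'\eta,\qquad
\eta^2\equiv-\tfrac16\varphi'''\xi+\tfrac16\varphi''\eta
\end{equation}
modulo $\fa^2[z]\cdot1$. The ideal $\fa$ defines $F\subseteq F^{[3]}$. In $A[[z]]$ write
$$x=x_0+\xi,\qquad y=y_0+\gamma\xi+\Delta\eta,\qquad x_0,y_0,\gamma,\Delta\in\fm_R[z].$$
Modulo $\fa$, the polynomial $\Delta$ is the Jacobian of $q$. It is therefore a unit times a local equation $g$ of $\Gamma\subseteq F$. The ideal of the center is $\fa+(g)$.

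Let $R'$ be a completed local ring of $\widetilde B$ over $L$, and let $t$ define the exceptional divisor. Write $\varphi=t\varphi_1$ and $\Delta=t\Delta_1$, with reductions $\bar\varphi,\bar\Delta\in\C[[z]]$. The pair $(\bar\varphi,\bar\Delta)$ depends linearly and injectively on the homogeneous coordinates of the fiber $\BP^4$. Also, $\varphi$ is the value of the intrinsic cubic form $\xi\mapsto1\wedge\xi\wedge\xi^2$. As $T_LF=H^0(\cO_L(1))$, this shows that $\bar\varphi$ is the local expression of a section of $\cO_L(3)$ independent of $o$.

\emph{Regularity.} Let $\cW$ be the scheme-theoretic image of the family of lines in $X\times\widetilde B$. By \eqref{eq:mir} and Cayley--Hamilton, $\cO_\cW$ is generated over $R'[[z]]$ by $1,\xi,\xi^2,\Delta\eta$. These satisfy
$$\Delta_1\cdot(\xi^2+\tfrac13\varphi'\xi-e)-\varphi_1\cdot\Delta\eta=0$$
for some $e\in\fa^2[z]$. The module with these four generators and this one relation is $R'$-flat, because $(\bar\varphi,\bar\Delta)\ne0$. Over the locus of skew lines $\cO_\cW=G$, so $(\varphi,\Delta)$ is the unit ideal and there are no further relations. The kernel of the surjection from this flat module to $\cO_\cW$ is therefore torsion, hence zero. So $\cW$ is flat. Its fiber $W$ is given at $o$ by
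\begin{equation}\label{eq:W}
\cO_W=\C[[z]]\langle1,x,x^2,y\rangle/(\bar\Delta x^2-\bar\varphi y),\qquad xy=y^2=x^3=0.
\end{equation}

\emph{The fiber.} Formula \eqref{eq:W} holds in families over $\BP^4$. It shows that $W$ determines $(\bar\varphi,\bar\Delta)$ up to a unit, at each point of $L$. If $\bar\varphi\ne0$, then $W$ determines its divisor on $L$, hence $\bar\varphi$ up to a constant, hence the pair up to a constant. The equation $\bar\varphi=0$ defines one reduced point of $\BP^4$. These arguments apply to $\C[\epsilon]$-points as well, so $\BP^4$ is embedded.

\emph{The differential.} Take a tangent vector of $\widetilde B$ along which $W$ is constant. If $\bar\varphi\ne0$, choose $o$ to be a zero of $\bar\varphi$. At the generic point of $L$, the algebra $\cO_\cW$ is free of rank three over the localization of $R'[[z]]$, and the traces of $x,y$ are $3x_0,3y_0$. So $x_0=y_0=0$ along the tangent vector. In particular $\tr a=\tr b=0$ along it.

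Write $t=\epsilon t_1$ and $\gamma=\epsilon\gamma_1$. The second formula of \eqref{eq:mir}, multiplied by $\Delta$ over $R'$ and then restricted, gives
$$x(y-\epsilon\gamma_1x)=\tfrac13\epsilon t_1\bar\varphi'y\quad\text{in }\cO_W[\epsilon].$$
By \eqref{eq:W}, $\bar\varphi$ divides $t_1\bar\varphi'$ in $\C[[z]]$. If $\bar\varphi\ne0$, the choice of $o$ forces $t_1=0$. In either case $\varphi=\epsilon t_1\bar\varphi=0$. So the vector maps to zero in $F^{[3]}$. It is tangent to the embedded fiber $\BP^4$, and hence is zero.
\end{proof}

The resulting proper morphism $\widetilde B\to B_3$ is a closed immersion on each fiber over $F^{[3]}$. It is therefore a closed immersion, and so $\widetilde B\cong B_3$.

\subsection{Proof for Step 2}
We recover $G_Z$ from $W$ as the dual of the conductor of a plane projection.

\begin{proposition}\label{prop:rec}
Let $(Z,W)\in B_k$ with $Z$ admissible. Suppose that, for each point $o$ at which $Z$ is ramified, $Z$ is curvilinear at all its lines through $o$ and $I_W\not\subseteq\fm_o^3$. Then the fiber of $B_k\to H_k(X)$ over $W$ is the reduced point $(Z,W)$.
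\end{proposition}
\begin{proof}
Let $K$ be the product of the local rings of $W$ at its generic points. We use the same letter after completion. Since $Z$ is admissible, $G_Z$ agrees generically with $\cO_W$, so $G_Z\subseteq K$.

\emph{A local computation.} Let $Z$ be ramified at $o$, and choose general linear coordinates. By hypothesis, $\cO_W$ is generated by $1,y$ over $\C[[x,z]]$. The image $D$ of $\C[[x,z]]$ in $K$ is the ring of a plane curve, and its total ring of fractions is $K$. Let $\fc$ be the annihilator of the cyclic module $\cO_W/\C[[x,z]]\cdot1$. Both $D$ and $\fc$ depend only on $W$.

Let $R$ be the completed local ring of $B_k$ at $(Z,W)$, or the ring $\C[[t]]$ of an arc of skew lines centered at some $(Z',W)\in B_k$. Let $\cG$ be an $R$-flat module with $\cO_\cW\subseteq\cG\subseteq G$. Assume that $\cG$ equals $\cO_\cW$ at the generic points of $W$, and that its closed fiber $\cG_0$ is pure.

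Let $D_R$ be the quotient of $R[[x,z]]$ by the characteristic polynomial of $a+bz$ on $A[[z]]$. Its closed fiber depends only on the cycle of $W$, and equals $D$. The maps $D_R\to\cO_\cW$ and $D_R\to\cG$ are injective on the closed fiber, with cokernels of finite length there. So $\cO_\cW/D_R$ and $\cG/D_R$ are finite free $R$-modules. They agree over the locus of skew lines, so they have the same rank and the same annihilator $\fc_R\subseteq R[[x,z]]$. The first is cyclic, so $\fc_R$ commutes with base change. In particular
\begin{equation}\label{eq:cond}
\fc_R\,\cG\subseteq D_R,
\end{equation}
and $\cG_0$ is contained in $(D:\fc)=\{h\in K\mid \fc h\subseteq D\}$. Since $D$ is Gorenstein,
$$\operatorname{length}\,(D:\fc)/D=\operatorname{length}D/\fc D=\operatorname{length}\cG_0/D.$$
Hence $\cG_0=(D:\fc)$. Taking the first choice of $R$ and $\cG=G$ gives $G_Z=(D:\fc)$. Thus $\cG_0=G_Z$ at $o$ in every case.

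\emph{Points of the fiber.} Let $(Z',W)\in B_k$, and choose an arc as above. Let $\cG\subseteq G$ be the largest subsheaf containing $\cO_\cW$ with quotient of finite length. It is a subalgebra. At closed points $G$ has depth two and $G/\cG$ has positive depth, so $\cG$ has depth two. Hence $\cG_0$ is pure, and it equals $G_Z$ wherever $Z$ is ramified.

At any other point, $G_Z$ is generated over $\cO_X$ by the idempotents of the lines through that point. The corresponding idempotents of $G$ lie in $\cO_\cW$ on the punctured spectrum, so they lie in $\cG$. Therefore $G_Z\subseteq\cG_0$ everywhere. Composing with $\cG_0\to G_{Z'}$ and applying Lemma \ref{lem:alg} gives $Z'=Z$.

\emph{Tangent vectors of the fiber.} Such a vector gives a flat deformation $G_\epsilon$ of $G_Z$. Since $W$ is constant and $G_Z$ is pure, $G_\epsilon\subseteq K[\epsilon]$. Where $Z$ is unramified, $G_\epsilon$ is generated by idempotents and equals $G_Z[\epsilon]$. Where $Z$ is ramified, \eqref{eq:cond} gives $G_\epsilon\subseteq(D:\fc)[\epsilon]=G_Z[\epsilon]$. By Lemma \ref{lem:alg} the vector is zero.
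\end{proof}

The morphism $B_k\to H_k(X)$ is proper and surjective. So it is an isomorphism over a neighborhood of any $W$ as in Proposition \ref{prop:rec}. By Propositions \ref{prop:fitt} and \ref{prop:conc}, this applies to all points over $U_k$ and, when $k=3$, to all points over $T_3$. In particular $U_k\to H_k(X)$ is an open immersion.

For $k=3$, every remaining fiber lies over $\Gamma$, and over the single line supporting $W$. It is a reduced point by Proposition \ref{prop:gamma}. This proves Theorem \ref{thm:A}(2).

\subsection{Proof for Step 3}

\begin{proof}[End of the proof of Theorem \ref{thm:A}(1)]
Suppose first that $Z$ is not curvilinear at some $L\in\Gamma$, and that $\delta_k$ is regular at $Z$. Let $R$ be the completed local ring of $F^{[k]}$ at $Z$. At a general point of $L$, the modules $\cO_\cW\subseteq G$ are free of the same rank over $R[[z]]$, and they are not equal. So the support of $G/\cO_\cW$ has dimension $2k$. But over the admissible locus, this support is finite over a proper closed subset of $F^{[k]}$. The remaining locus has codimension at least two, and the fibers over it have dimension at most one. So the support has dimension at most $2k-1$, a contradiction.

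Suppose next that $Z\supseteq Z_0$ with $Z_0\in T_3$, and put $j=k-3$. If $Z$ is the union of $Z_0$ and $j$ general lines, then $\delta_k$ is undefined at $Z$ by Proposition \ref{prop:conc}. The indeterminacy locus is closed, so it suffices to show that every $Z\supseteq Z_0$ is a limit of such unions.

On an open neighborhood of $Z$ in $F$ there is a Koszul resolution $0\to\cO\to\cO^2\to I_{Z_0}\to0$. So the scheme of length $j$ quotients of $I_{Z_0}$ is cut out by $j$ equations in $\operatorname{Quot}(\cO^2,j)$. By \cite[Thm.~1]{EL}, the latter is irreducible of dimension $3j$, and the quotients with support cycle $\sum j_iL_i$ have dimension $\sum(2j_i-1)$. Hence each component of $\operatorname{Quot}(I_{Z_0},j)$ has dimension at least $2j$. The quotients whose support meets $Z_0$ have dimension at most $2j-1$, so their complement is dense. This complement is a Hilbert scheme of $j$ points of a smooth surface, and the claim follows.
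\end{proof}

\begin{lemma}\label{lem:cusp}
There exist $L\in\Gamma$ and $o\in L$ such that $F_o$ contains a noncollinear subscheme $Z_0$ of length three supported at $L$, and a line $L'\not\subseteq\Lambda_L$.
\end{lemma}
\begin{proof}
Let $L$ be general in a component of $\Gamma$. Locally $q$ has the form $(u_1,u_2,w)\mapsto(u_1,u_2,h(u,w))$, and $h_w=0$ defines $p^{-1}(\Gamma)$. On this surface, $h_{ww}=0$ says that $\ker dq$ is tangent to it. The kernel at $(L,o)$ is the section in $T_LF=H^0(\cO_L(1))$ vanishing at $o$. So $h_{ww}$ has a single, simple zero $o$ on $L$. These points form a smooth curve defined by $h_w=h_{ww}=0$. If $h_{www}$ vanishes along this curve, then $q$ contracts it and $o$ is an Eckardt point. Otherwise $F_o$ has length exactly three at $L$.

In both cases we get $Z_0$. It is not collinear, since $L$ is not a triple line. Its tangent line $l\subseteq\BP(T_oX)$ corresponds to $\Lambda_L$. At an Eckardt point, $F_o$ has points off $l$. Otherwise, suppose that all points of $F_o=V(Q,C)$ lie on $l$. Then $l$ meets $Q$ in length at least three, so $Q=ll'$. Since $Z_0\not\subseteq l$, the line $l'$ passes through the point $L$. The length there is three, so $l'\neq l$ and $l'$ meets $C$ transversally there. Thus $l'$ meets $C$ again off $l$, a contradiction.
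\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Adding general lines reduces us to $k=4$. Take $L,L',o,Z_0$ as in Lemma \ref{lem:cusp}. Choose linear coordinates in which $Z_0$ is given by $(a,b,c,d)=(0,w,0,w^2)$ with $w^3=0$. By \eqref{eq:ab}, for each $\theta\in\C^*$ the formulas
$$x=zw+\theta w^2,\qquad y=zw^2,\qquad w^3=0$$
define a subscheme $Z_\theta\subseteq F$, and $Z_\theta\in U_3$. Put $g=yz-x^2$. The module $G_{Z_\theta}$ has the relations
$$(x,-z,-\theta),\quad(0,x,-z),\quad(0,0,x),\quad(y,0,-z),\quad(0,y,0).$$
Their minors show that the ideal $I_\theta$ of $W_\theta=\delta_3(Z_\theta)$ contains
$$y^2,\quad xyz,\quad x^3,\quad\theta xy+zg.$$
Hence it also contains $x^2y$, $xg$ and $yg$. Away from $o$, the curve $W_\theta$ is pure and equals the cone over $Z_0$. This cone has ideal $(y^2,xy,g)$ and $\chi(\cO)=1$.

Write the lines near $L'$ as $x=\alpha y+a'$, $z=\beta y+b'$. There is an arc $L'_t$ through $L'$ on which $a'\ne0$ and $\operatorname{ord}b'\ge\operatorname{ord}a'$. Indeed, if $F_o$ is finite, take a branch of $b'=0$. At an Eckardt point, take $L'$ general. Then $L\not\subseteq\Lambda_{L'}$, so $da'\ne0$, and any arc with $\operatorname{ord}a'=1$ will do.

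Let $I$ be the ideal of the limit of $W_\theta\sqcup L'_t$. Let $\ell_1=x-\alpha y$ and $\ell_2=z-\beta y$ define $L'$. Then $I\supseteq I_\theta\cdot(\ell_1,\ell_2)$. The identity
$$zg\,\ell_1=(g\ell_1)\ell_2+\beta(yg)\ell_1$$
gives $zg\ell_1\in I$, and hence $xy\ell_1\in I$. Along the arc, the function
$$xy\big(z-\beta y-(b'/a')(x-\alpha y)\big)$$
vanishes on both $W_\theta$ and $L'_t$. Passing to the limit gives $xy\ell_2\in I$, and then $zg\ell_2\in I$. Therefore
$$I\supseteq I'\cdot(\ell_1,\ell_2),\qquad I'=(y^2,xy,x^3,zg).$$

Let $W'$ be defined by $I'$ at $o$ and by the cone elsewhere. The torsion of $\cO_{W'}$ is spanned by $g$, so $\chi(\cO_{W'})\le2$. By the Koszul complex of $L'$, the module $\operatorname{Tor}_2(\cO_{W'},\cO_{L'})$ embeds in this torsion. It is the kernel of $I_{W'}\otimes I_{L'}\to I_{W'}I_{L'}$, and these two ideals have no higher Tor. The product of the classes of two curves on a threefold is numerically zero, so
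$$\chi(\cO_X/I_{W'}I_{L'})=\chi(\cO_{W'})+1+\operatorname{length}\operatorname{Tor}_2(\cO_{W'},\cO_{L'})\le4.$$
The limit has $\chi=4$, is contained in $V(I_{W'}I_{L'})$, and agrees with it away from $o$. So the two are equal. The limit is thus independent of $\theta$, and its fiber in $B_4$ contains all the distinct points $Z_\theta\sqcup\{L'\}$.
\end{proof}

\section{Singularities at Concurrent Lines}\label{sec:sing}

\begin{theorem}\label{thm:sing}
Let $X$ be a smooth cubic of dimension $n$. Then $H_k(X)$ is singular if $n=3$ and $k\ge4$, or if $n\ge4$ and $k\ge3$.
\end{theorem}

Adding a disjoint line multiplies the analytic germ of $H_k(X)$ by a germ of $F$. So we may assume that $(n,k)=(3,4)$, or that $n\ge4$ and $k=3$.

\subsection{A Local Model}
Let $o\in X$ be general and put $V=T_oX$. All lines through $o$ are of the first type, and $F_o$ is a smooth complete intersection of type $(2,3)$. For $n\ge4$, choose three lines through $o$ with independent directions $e_i$. For $n=3$, choose four, any three of which have independent directions. This is possible because the conic is smooth, or is a pair of lines with three of the six points on each.

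Let $M=\bigoplus V/\C e_i$, with $V\subseteq M$ embedded diagonally. A point $u\in M$ gives the lines $u_i+\C e_i$ in the projective closure $\BP^n$ of $V$. Let $H_M\subseteq M\times\Hilb(\BP^n)$ be the closure of the graph of the rational map taking their union. Let $J$ be the ideal of $\bigcup\C e_i$, and $\fm$ that of the origin.

\begin{lemma}\label{lem:model}
Let $h\in H_M$ lie over $0$. Suppose that a prime divisor through $h$ maps into $V\subseteq M$, and that the image of $T_hH_M\to M/V$ has dimension at least two. Then $H_k(X)$ is singular.
\end{lemma}
\begin{proof}
If $H_M$ were smooth at $h$, the divisor would have a local equation $t$. Every linear form on $M/V$ would pull back to a multiple of $t$, and the image of the differential would have dimension at most one. So $h$ is singular.

Let $U\subseteq F^k$ be a small analytic neighborhood of the chosen lines. The closure of the graph in $U\times\Hilb(X)$ is an open subset of $H_k(X)$, because each line is recovered by cutting with two general hyperplanes.

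Choose a linear projection $X\dashrightarrow\BP^n$ identifying a neighborhood of $o$ with a ball in $V$. After shrinking $U$, the lines and their projections meet only inside a smaller ball. Outside it, every flat limit is the disjoint union of the lines. So flat families can be transferred between $X$ and $\BP^n$, keeping the part in the ball. This identifies the two graph closures over $U$.

By the choice of the $e_i$, there is a holomorphic map $U\to\operatorname{GL}(V)$, equal to the identity at the base point, that restores the directions of the projected lines to the $e_i$. This gives a map $U\to M$. Its differential is $\bigoplus H^0(N_{L_i|X})\to\bigoplus N_{L_i|X}|_o$, which is surjective. Thus $H_k(X)$ is locally $U\times_MH_M$, with $U\to M$ smooth, and so it is singular.
\end{proof}

\subsection{Three Lines in Dimension at Least Four}
Use coordinates $x_1,x_2,x_3$ and $w=(w_1,\dots,w_{n-3})$, so that $J=(x_1x_2,x_1x_3,x_2x_3,w)$. Flat limits over $0$ have colength two in $J$.

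Let $a_i\in\C^*$ and $c_i\in\C^{n-3}$, with indices modulo three. Consider the skew lines
$$L_i:\quad x_{i+1}=0,\quad x_{i+2}=a_{i+2},\quad w=-a_{i+1}a_{i+2}c_i.$$
Put $q_i=(x_{i+1}-a_{i+1})x_{i+2}$. On their union, $\sum a_iq_i=-a_1a_2a_3$ and $w=\sum c_iq_i$. Replace $a$ by $ta$ and let $t\to0$. The limit ideal contains
$$\sum a_ix_{i+1}x_{i+2},\qquad w-\sum c_ix_{i+1}x_{i+2},\qquad(x_1,x_2)(x_1,x_3)(x_2,x_3).$$
These generate an ideal containing $\fm J$ and of colength two in $J$, so it is the limit. Such ideals are dense in the Grassmannian of two-dimensional quotients of $J/\fm J\cong\C^n$. The translates of this Grassmannian form a subvariety of $H_M$ of dimension $(2n-4)+n=\dim M-1$. It is a prime divisor mapping to $V$, and it contains the point $h$ with ideal
$$I_h=\fm J+(x_1x_3,x_2x_3,w_2,\dots,w_{n-3}).$$

Now take the $x_1$- and $x_2$-axes, with an embedded point at the origin in the $w_1$-direction. Add the line $x_1=\alpha$, $x_2=\beta$, $w=0$, where $\alpha\beta\ne0$. This is a point of $H_M$. Its ideal contains $w_1\fm$, the $w_j$ with $j\ge2$, and
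$$x_3(x_1-\alpha),\quad x_3(x_2-\beta),\quad x_1x_2(x_1-\alpha),\quad x_1x_2(x_2-\beta).$$
Scaling $(\alpha,\beta)$ to zero gives a limit ideal containing $I_h$, hence equal to it. The tangent vectors of these arcs span a plane in $M/V$. So Lemma \ref{lem:model} applies.

\subsection{Four Lines in Dimension Three}
Now $J$ is generated by two quadrics, $\dim J_3=6$, and flat limits over $0$ have colength four in $J$. When no three of the lines are concurrent, let $Y_u$ be defined by the product of their ideals. As in Proposition \ref{prop:fitt}, this is a flat family.

Let $M^\circ$ be the open set where moreover $h^0(I_{Y_u}(2))=0$ and $h^0(I_{Y_u}(3))\le4$. The limit of $Y_{tu}$ as $t\to0$ is defined by the top degree forms of the affine ideal of $Y_u$. For $u\in M^\circ$, it has colength two in $J$ in degree two, and at least two in degree three. Hence it equals $K_u+J_{\ge4}$ with $K_u\subseteq J_3$ of dimension four. In particular $h^0(I_{Y_u}(3))$ is constant, and $u\mapsto K_u$ is a morphism on $M^\circ$.

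Take two skew lines $N_1,N_2\subseteq V$ with general directions $m_1,m_2$. Let $L_i$ be their common transversal with direction $e_i$. The $L_i$ are pairwise skew, since no three of the six directions are dependent. A surface of degree at most three containing the four $L_i$ contains $N_1$ and $N_2$. Its top form therefore vanishes at the six points $[e_i],[m_j]$, which lie on no conic. So $u\in M^\circ$, and $K_u$ is the space of cubics through these six points. It determines $\{[m_1],[m_2]\}$. Hence the $K_u$ form an irreducible family of dimension at least four. The closure of its translates is a prime divisor in the eightfold $H_M$, and it maps to $V$.

Next let $L_1=\C e_1$, and let $L_2,L_3,L_4$ meet $L_1$ at three distinct points. A surface of degree at most three containing $Y_u$ is singular at these points, hence along $L_1$. There is no such quadric, because $L_2,L_3,L_4$ lie in three different planes through $L_1$. The top form of such a cubic is singular at $[e_1]$ and vanishes at the other $[e_i]$. These forms make up a fixed four-dimensional space $K_0$. So $u\in M^\circ$ and $K_u=K_0$.

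All these arcs $t\mapsto Y_{tu}$ therefore pass through the same point $h$ of the divisor. Their tangent vectors span a plane in $M/V$, given by the three intersection points modulo translation. Lemma \ref{lem:model} applies, and Theorem \ref{thm:sing} is proved. \qed

\section{Relations to Other Work}\label{sec:other}

\subsection{Pairs of Lines and the Classification}
Let $\mathrm{Gr}$ be the Grassmannian of lines in $\BP^{n+1}$. The component of $\Hilb(\BP^{n+1})$ containing pairs of skew lines is the blow-up of $\mathrm{Gr}^{[2]}$ along the closure of the locus of incident pairs \cite{CCN}, \cite[Prop.~3.3]{Z1}; see also \cite{Ram}. As in Section \ref{sec:conc}, this center is the smooth variety of length two schemes of lines through a point. Its scheme-theoretic intersection with $F^{[2]}$ is $T_2$. Taking strict transforms, as in \cite{Z2}, gives
\begin{equation}\label{eq:two}
H_2(X)\cong\Bl_{T_2}F^{[2]}.
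\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $(n,k)=(3,2)$, use Theorem \ref{thm:A}(1). For $k=2$ and $n\ge4$, the center in \eqref{eq:two} has codimension $n-2\ge2$, so Lemma \ref{lem:bl} and Proposition \ref{prop:T}(1) apply.

For $(n,k)=(3,3)$, Theorem \ref{thm:A}(2) and Lemma \ref{lem:bl} show that $H_3(X)$ is smooth exactly when $\Gamma$ and $T_3$ are. The curve $\Gamma$ is smooth exactly when there is no triple line. In that case $T_3$ is smooth exactly when there is no dependent triple, by Proposition \ref{prop:T}(2).

All other cases are covered by Theorem \ref{thm:sing}. The assertion about general $X$ follows from the smoothness of $T_2$ and $T_3$ in Proposition \ref{prop:T}.
\end{proof}

\subsection{Cubic Fourfolds Containing a Plane}
Theorem 1.6 of \cite{Z2}, in the version of April 2025, asserts that for $n\ge4$ the variety $H_2(X)$ is smooth exactly when $X$ has no higher triple line. The following shows that a further condition is needed.

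\begin{proposition}
A smooth cubic fourfold $X$ has a dependent pair if and only if it contains a plane, and then $H_2(X)$ is singular. A general cubic fourfold containing a plane has no higher triple line.
\end{proposition}
\begin{proof}
We saw in the proof of Proposition \ref{prop:T} that a dependent pair spans a plane in $X$. Conversely, let $f=x_3Q_3+x_4Q_4+x_5Q_5$ and $\Pi=V(x_3,x_4,x_5)$. The conics $Q_i|_\Pi$ have no common zero, so they span a net. It has infinitely many singular members. One of them has rank two, since a difference of two independent squares does. We may assume $Q_3|_\Pi=x_0x_1$. The two lines of this conic are of the second type, both with $\Lambda=V(x_4,x_5)$. They form a dependent pair, so $H_2(X)$ is singular by Theorem \ref{thm:B}.

A higher triple line gives a flag $L\subseteq E=\langle L,e\rangle\subseteq\Lambda$ in $\BP^5$, and such flags have dimension $13$. Take coordinates $y_0,y_1,s,t$ on $\Lambda$ with $L=V(s,t)$ and $E=V(s)$. Then $f|_\Lambda$ lies in the six-dimensional space
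$$A=s^2\langle y_0,y_1\rangle\oplus\Sym^3\langle s,t\rangle.$$
Fix $\Pi$ and put $N=\Pi\cap\Lambda$. On cubics containing $\Pi$, the requirement $f|_\Lambda\in A$ imposes $14-c$ conditions, where $c$ is the dimension of the cokernel of $A\to H^0(\cO_N(3))$. The flags with $c>0$ are the following.
\begin{center}
\begin{tabular}{l|c|c}
position of $N$ & $c$ & codimension\\ \hline
a point of $L$ & $1$ & $2$\\
a line meeting $L$ in a point & $\le3$ & $3$\\
$N=L$ & $4$ & $6$\\
a plane not containing $L$ & $5$ & $6$\\
a plane containing $L$, other than $E$ & $7$ & $8$\\
$N=E$ & $9$ & $9$
\end{tabular}
\end{center}
In every case the flags have dimension at most $13-c<14-c$. So a general cubic containing $\Pi$, which is smooth, admits no such flag.
\end{proof}

\end{document}
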